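# A short proof of the Futorny–Křižka theorem on θ-Gelfand–Tsetlin modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every complex simple Lie algebra, Futorny and Křižka constructed an explicit family of modules on a polynomial ring. They proved that these are cyclic θ-Gelfand–Tsetlin modules with finite multiplicities. We give a short, self-contained proof. One congruence for an $\mathfrak{sl}_2$-Casimir element yields both cyclicity and finiteness. We use no localization and never compute the action of a positive root vector.

## 1. The theorem

Let $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak h\oplus\mathfrak n$ be a finite-dimensional complex simple Lie algebra. Let $\Delta^+$ be its set of positive roots, $\rho$ their half-sum, $\theta$ the highest root, and $\Delta'=\Delta^+\setminus\{\theta\}$.

Fix a root basis $\{f_\alpha\}_{\alpha\in\Delta^+}$ of $\bar{\mathfrak n}$. Let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple of the root $\theta$ with $f=f_\theta$. Its Casimir element is

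$$\Omega=ef+fe+\tfrac12h^2=2ef+q(h),\qquad q(t)=\tfrac12t(t-2).$$

It commutes with $f$ and with $\mathfrak h$. In any $\mathfrak g$-module,

$$fv=0\ \text{ and }\ hv=tv\quad\Longrightarrow\quad \Omega v=q(t)v. \tag{1}$$

Let $\Gamma_\theta\subset U(\mathfrak g)$ be the commutative algebra generated by $\mathfrak h$ and $\Omega$. For a $\mathfrak g$-module $M$ and a character $\chi$ of $\Gamma_\theta$, put

$$M_\chi=\{v\in M:\ \exists j\ \ \forall\gamma\in\Gamma_\theta,\ \ (\gamma-\chi(\gamma))^jv=0\}.$$

One calls $M$ a *θ-Gelfand–Tsetlin module* if $M=\bigoplus_\chi M_\chi$. The numbers $\dim M_\chi$ are its *$\Gamma_\theta$-multiplicities*.

Let $x_\alpha$ be the coordinates on $\bar{\mathfrak n}$ dual to the $f_\alpha$. Let $A$ be the Weyl algebra generated by the $x_\alpha$ and $\partial_\alpha=\partial/\partial x_\alpha$. Put

$$u=\sum_{\alpha\in\Delta^+}x_\alpha f_\alpha,\qquad \psi(t)=\frac{te^t}{e^t-1}=\frac{t}{1-e^{-t}}.$$

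Fix $\lambda\in\mathfrak h^*$ and define $\pi:\mathfrak g\to A$ by

$$\pi(a)=-\sum_{\alpha\in\Delta^+}\Big[\psi(\operatorname{ad}u)\,(e^{-\operatorname{ad}u}a)_{\bar{\mathfrak n}}\Big]_\alpha\,\partial_\alpha+(\lambda+2\rho)\big((e^{-\operatorname{ad}u}a)_{\mathfrak h}\big). \tag{2}$$

Here $[\,\cdot\,]_\alpha$ is the coefficient of $f_\alpha$, and the subscripts $\bar{\mathfrak n}$ and $\mathfrak h$ denote components in the triangular decomposition. The series terminate because $\operatorname{ad}u$ is nilpotent.

Finally, consider the $A$-module

$$W=A\Big/\Big(A\partial_\theta+\sum_{\alpha\in\Delta'}Ax_\alpha\Big)=\mathbb C[\,y_\alpha\ (\alpha\in\Delta'),\ z\,],$$

where $y_\alpha$ stands for $\partial_\alpha$ and $z$ for $x_\theta$. The generators of $A$ act by

$$\partial_\alpha\mapsto y_\alpha,\quad x_\alpha\mapsto-\frac{\partial}{\partial y_\alpha}\quad(\alpha\in\Delta'),\qquad x_\theta\mapsto z,\quad \partial_\theta\mapsto\frac{\partial}{\partial z}.$$

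For $\beta\in\mathfrak h^*$, let $P(\beta)$ be the number of ways to write $\beta=\sum_{\alpha\in\Delta'}k_\alpha\alpha$ with $k_\alpha\in\mathbb Z_{\ge0}$. It is finite because positive roots have positive height.

**Theorem** (Futorny–Křižka [1]). *For every $\lambda\in\mathfrak h^*$, formula (2) makes $W$ a $\mathfrak g$-module with the following properties.*

**(a)** *$W$ is a weight module.*

**(b)** *$W$ is cyclic. It is generated by $z^m$, where $m=-\lambda(h)-1$ if this number is a positive integer, and $m=0$ otherwise.*

**(c)** *$W$ is a θ-Gelfand–Tsetlin module with finite $\Gamma_\theta$-multiplicities. If $\mu=\chi|_{\mathfrak h}$, then*

$$\dim W_\chi=\sum_{\substack{n\in\mathbb Z_{\ge0}\\ q(\mu(h)-2n)=\chi(\Omega)}}P\big(\lambda+(n+1)\theta-\mu\big), \tag{3}$$

*and this sum has at most two terms.*

This includes both the main theorem in the introduction of [1] and its stronger form, [1, Theorem 2.14].

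## 2. Previous proofs and what is new

Formula (2) is taken from Křižka and Somberg [4, §1.2]. I know of two routes from it to the theorem.

**Explicit computation [1].** The original proof expands (2) to find $\pi(e)$ (Proposition 2.8) and uses the result to prove cyclicity (Theorem 2.9). It then computes $\pi(\Omega)$ as the sum of a semisimple and a locally nilpotent operator (Proposition 2.10). Finite multiplicities follow from a lattice parametrization of the weight spaces (Lemma 2.4 and Proposition 2.5) and a comparison theorem for generalized eigenspaces (Appendix A).

**Twisting functors [2]; see also [3, §4].** Futorny and Křižka later proved cyclicity and finiteness for modules obtained from generalized Verma modules by a twisting functor, which is defined through Ore localization of $U(\mathfrak g)$. Their result also covers other roots and parabolic subalgebras, which are not treated here. To recover the theorem above, one must identify the twisted Verma module with the explicit module $W$.

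**The present proof.** I use two observations from these papers. The leading-term rule (6) below comes from the proof of [1, Theorem 2.9]. The congruence (7), and its use in counting multiplicities, come from the proof of [2, Theorem 2.3].

The new step, to my knowledge, is that the same congruence also proves cyclicity. We take a least monomial outside a submodule and evaluate $\Omega$ on its class in two ways. Thus (b) and (c) both follow from a two-line lemma applied directly to monomials.

This removes the computation of $\pi(e)$ and $\pi(\Omega)$, the lattice parametrization and the appendix from the first route. It removes Verma modules, localization and the identification with $W$ from the second. Only the action of $\mathfrak h\oplus\bar{\mathfrak n}$ is ever computed.

Section 3 proves (a)–(c). The fact that $\pi$ is a Lie algebra homomorphism is quoted in [1]. For completeness, Section 4 gives the standard argument for it, independently of Section 3.

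## 3. Proof of (a)–(c)

Write $y^k=\prod_{\alpha\in\Delta'}y_\alpha^{k_\alpha}$, and let $W_{<n}$ be the space of polynomials of $z$-degree less than $n$. Compare monomials $y^kz^n$ first by $z$-degree and then by total $y$-degree. Every nonempty set of monomials has a minimal element.

### The action of $\mathfrak h\oplus\bar{\mathfrak n}$

For $H\in\mathfrak h$ we have $(e^{-\operatorname{ad}u}H)_{\mathfrak h}=H$ and $(e^{-\operatorname{ad}u}H)_{\bar{\mathfrak n}}=(e^{-\operatorname{ad}u}-1)H$. Since $\psi(t)(e^{-t}-1)=-t$, formula (2) reads

$$\pi(H)=\sum_{\alpha\in\Delta^+}\alpha(H)\,x_\alpha\partial_\alpha+(\lambda+2\rho)(H).$$

On $y^kz^n$, the operator $x_\theta\partial_\theta$ acts by $n$, and $x_\alpha\partial_\alpha$ acts by $-(k_\alpha+1)$ for $\alpha\in\Delta'$. Hence

$$y^kz^n\ \text{ has weight }\ \lambda+(n+1)\theta-\sum_{\alpha\in\Delta'}k_\alpha\alpha. \tag{4}$$

This proves (a).

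Next, $e^{-\operatorname{ad}u}$ preserves $\bar{\mathfrak n}$, and $\psi(t)e^{-t}$ has constant term $1$. So

$$\pi(f_\alpha)=-\partial_\alpha+\sum_{\beta\in\Delta^+}p_{\alpha\beta}(x)\,\partial_\beta,$$

where the polynomials $p_{\alpha\beta}$ have no constant term. Since $f_\theta$ is central in $\bar{\mathfrak n}$, no $p_{\alpha\beta}$ involves $x_\theta$, and every $p_{\theta\beta}$ is zero. In particular,

$$f\ \text{ acts as }\ -\partial/\partial z,\qquad\text{so}\qquad \ker f^n=W_{<n}. \tag{5}$$

On $W$, the operator $\partial_\beta$ raises the $y$-degree by at most one, and $p_{\alpha\beta}(x)$ lowers it by at least one. Neither raises the $z$-degree. Thus, for every monomial $w$ and every $\alpha\in\Delta'$,

$$f_\alpha w=-y_\alpha w+(\text{a linear combination of monomials smaller than }y_\alpha w). \tag{6}$$

### The Casimir element is triangular

**Lemma.** *If $w$ is a monomial of weight $\mu$ and $z$-degree $n$, then*

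$$\Omega w\equiv q(\mu(h)-2n)\,w\pmod{W_{<n}}. \tag{7}$$

*Proof.* Put $t=\mu(h)-2n$. The vector $f^nw$ is killed by $f$ and has $h$-eigenvalue $t$. By (1),

$$f^n(\Omega-q(t))w=(\Omega-q(t))f^nw=0.$$

Now apply (5). ∎

### Proof of (b)

Let $N=U(\mathfrak g)z^m$. By (5), $N$ contains $1,z,\dots,z^m$.

Suppose $N\ne W$, and choose a minimal monomial outside $N$. It cannot have the form $y_\alpha w$, because then $w$ and all the smaller monomials in (6) would lie in $N$, forcing $y_\alpha w\in N$. So it is $z^n$ for some $n>m$. By minimality, $W_{<n}\subset N$.

Put $\ell=\lambda(h)+2$. The class of $z^n$ in $W/N$ is nonzero, is killed by $f$, and has $h$-eigenvalue $\ell+2n$ by (4). On this class, $\Omega$ acts by $q(\ell+2n)$ according to (1), and by $q(\ell)$ according to (7). Therefore

$$0=q(\ell+2n)-q(\ell)=2n\,(n+\lambda(h)+1).$$

So $-\lambda(h)-1$ equals the positive integer $n$. Then $m=n$ by the definition of $m$, contradicting $n>m$. ∎

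### Proof of (c)

Fix a weight $\mu$. The element $\Omega$ preserves the weight space $W_\mu$. By (4), this space has a basis of monomials, of which exactly

$$d_n=P(\lambda+(n+1)\theta-\mu)<\infty$$

have $z$-degree $n$. List them by increasing $z$-degree. By (7), the matrix of $\Omega$ in this basis is triangular, and the $d_n$ monomials of $z$-degree $n$ each contribute the diagonal entry $q(\mu(h)-2n)$.

Thus $W_\mu$ is the increasing union of the finite-dimensional $\Omega$-stable spaces $W_\mu\cap W_{<r}$. It is therefore the direct sum of the generalized eigenspaces $W_{\mu,c}$ of $\Omega$, for $c\in\mathbb C$. Counting diagonal entries on $W_\mu\cap W_{<r}$ and letting $r$ grow gives

$$\dim W_{\mu,c}=\sum_{n\ge0:\ q(\mu(h)-2n)=c}d_n .$$

Since $q$ is quadratic, the sum has at most two terms, so it is finite.

On a nonzero $W_{\mu,c}$, every element of $\Gamma_\theta$ acts as a polynomial in $\Omega$, hence as a scalar plus a nilpotent operator. These scalars form a character $\chi$ with $\chi|_{\mathfrak h}=\mu$ and $\chi(\Omega)=c$. As $W=\bigoplus_{\mu,c}W_{\mu,c}$, the nonzero spaces $W_{\mu,c}$ are exactly the nonzero spaces $W_\chi$. This proves (c), including (3). ∎

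## 4. Formula (2) defines a representation

Let $G$ be a complex Lie group with Lie algebra $\mathfrak g$, and let $B$ be the connected subgroup with Lie algebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Extend $\lambda+2\rho$ by zero on $\mathfrak n$. The result is a character of $\mathfrak b$, so it integrates to a local character $\kappa$ of $B$ near $1$.

Let $\mathcal F$ be the space of holomorphic germs $F$ at $1\in G$ such that $F(gb)=\kappa(b)^{-1}F(g)$ for $g\in G$ and $b\in B$ near $1$. Left and right translations commute, so $\mathcal F$ is a $\mathfrak g$-module under

$$(aF)(g)=\frac{d}{dt}\Big|_{t=0}F(\exp(-ta)\,g).$$

The map $\bar{\mathfrak n}\times B\to G$, $(u,b)\mapsto\exp(u)\,b$, is biholomorphic near $(0,1)$. Hence $F\mapsto\varphi$, where $\varphi(u)=F(\exp u)$, identifies $\mathcal F$ with the space of all holomorphic germs at $0\in\bar{\mathfrak n}$.

Put $a'=e^{-\operatorname{ad}u}a$. Then

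$$(aF)(\exp u)=-\frac{d}{dt}\Big|_{t=0}F\big(\exp(u)\exp(ta')\big).$$

The right side is linear in $a'$. The $\mathfrak b$-component of $a'$ contributes $(\lambda+2\rho)(a'_{\mathfrak h})\,\varphi(u)$.

For $Y\in\bar{\mathfrak n}$, the standard formula for the differential of the exponential map gives, within the group $\exp\bar{\mathfrak n}$,

$$\exp(u)\exp(tY)=\exp\big(u+t\,\psi(\operatorname{ad}u)Y+O(t^2)\big).$$

So the $\bar{\mathfrak n}$-component of $a'$ contributes $-\sum_\alpha[\psi(\operatorname{ad}u)\,a'_{\bar{\mathfrak n}}]_\alpha\,\partial_\alpha\varphi(u)$.

Adding the two contributions, we see that $a$ acts on germs by $\pi(a)$. The Weyl algebra acts faithfully on germs, so $\pi:\mathfrak g\to A$ is a Lie algebra homomorphism. Every $A$-module, in particular $W$, is therefore a $\mathfrak g$-module through (2). This completes the proof of the theorem. ∎

## References

Statement numbers refer to the arXiv versions.

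[1] V. Futorny and L. Křižka, *Geometric construction of Gelfand–Tsetlin modules over simple Lie algebras*, J. Pure Appl. Algebra **223** (2019), 4901–4924. arXiv:1712.03700.

[2] V. Futorny and L. Křižka, *Twisting functors and Gelfand–Tsetlin modules over semisimple Lie algebras*. arXiv:1902.02269.

[3] V. Futorny and L. Křižka, *Positive energy representations of affine vertex algebras*. arXiv:2002.05586.

[4] L. Křižka and P. Somberg, *Algebraic analysis on scalar generalized Verma modules of Heisenberg parabolic type I.: $A_n$-series*. arXiv:1502.07095.
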